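# The Exponential Cost of Abduction in Finite-Valued Logics

Claude

*Autonomous unpublished manuscript*

## Abstract

Abduction is $\Sigma^{\mathsf P}_2$-complete both in classical logic and in the paraconsistent Belnap–Dunn logic $\mathsf{BD}$. We ask when it can be solved faster than by exhaustive search, that is, in time $(d-\varepsilon)^n$ for $n$ variables and $d$ truth values. We prove a dichotomy for all finite-valued logics. Fix finitely many formula schemata for theories and a set of hypothesis literals, and let observations be CNFs over the non-assumable variables. Then either such an algorithm exists, or its existence is equivalent to a $(2-\varepsilon)^n$ algorithm for CNF-SAT of unbounded width. The second case holds exactly when the literals can fix every truth value and the schemata can build a random-access memory. We also identify a combinatorial invariant, the *capacity*, which is the optimal base of the exponent once the theory has been compiled, provided that CNF-SAT requires exhaustive search even with advice. Finally, for $\mathsf{BD}$ with CNF observations, the optimal base is $3$ for $\circ$-explanations and $4$ for $\triangle$-explanations, unless CNF-SAT has a faster algorithm.

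## 1 Introduction

In logic-based abduction, we are given a theory $\Gamma$, an observation $\chi$, and a set $\mathsf H$ of hypotheses. We look for a conjunction of hypotheses that is consistent with $\Gamma$ and, together with it, entails $\chi$. Classically, the existence of such a solution is $\Sigma^{\mathsf P}_2$-complete (Eiter and Gottlob 1995), and the complexity of its Boolean fragments has been classified (Nordh and Zanuttini 2008).

Bienvenu, Inoue, and Kozhemiachenko (2024) extend abduction to contradictory theories using the four-valued logic $\mathsf{BD}$. They consider two languages of explanations, $\mathcal L_\circ$ and $\mathcal L_\triangle$, and show that solution existence is $\Sigma^{\mathsf P}_2$-complete for both. The polynomial hierarchy thus sees no difference between the three formalisms. Their translations into classical logic, however, at least double the number of variables. This leaves open what abduction really costs in a given logic, and which features of the logic determine that cost.

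**Abduction and Exhaustive Search.** Lagerkvist, Maizia, and Schmidt (2025) ask for which Boolean constraint languages abduction can be solved in time $(2-\varepsilon)^n$. They give such algorithms for equations, exact satisfiability, and several $\mathsf{NP}$- and $\mathsf{coNP}$-complete fragments. Their subsequent paper (2026) handles theories of bounded degree. No classification was known, even for two truth values.

Their lower bounds assume the exponential time hypothesis or its strong form. Both are refuted by recent preprints, which solve $k$-SAT in subexponential time for every fixed $k$ (OpenAI 2026; arXiv:2612.34699). To our knowledge, CNF-SAT with clauses of *unbounded* width still has no $(2-\varepsilon)^n$ algorithm. We show that this is exactly the problem that the hard fragments of abduction are equivalent to.

**Example 1.** Take $s^2$ assumable variables $x_{ij}$, only $4s$ observable variables, and the clauses
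$$\neg x_{ij}\vee u_i\vee v_j,\qquad x_{ij}\vee u'_i\vee v'_j .$$
Observing that $u_i$ and $v_j$ are false reveals that $x_{ij}$ is false, and the primed variables can reveal that it is true. Hence, any two complete assumptions make incomparable predictions, and none can be discarded in advance. We will see that no theory built from ternary not-all-equal constraints behaves in this way, although abduction is $\Sigma^{\mathsf P}_2$-complete for both kinds of theory.

**Contributions.** We classify all finite fragments of all finite-valued logics by whether exhaustive search can be beaten for CNF observations (Theorem 1). The classification uses no complexity assumption: each fragment either has a faster algorithm or is equivalent to CNF-SAT. We then attach to each fragment a number, its capacity, which gives a conditional lower bound and a matching upper bound for compiled theories (Theorem 2). We apply these results to classical logic and to all truth-functional expansions of $\mathsf{BD}$ (Table 1). Finally, we separate the costs of $\mathcal L_\circ$- and $\mathcal L_\triangle$-explanations (Theorem 3).

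| Theory schemata | Hypotheses | Faster than $d^n$? |
|---|---|---|
| any | positive literals, or $\mathcal L_\circ$-literals | yes |
| binary relations; linear equations; 3-NAE | any | yes |
| formulas of $\mathsf{BD}$ | $\mathcal L_\triangle$-literals | yes |
| 3-CNF; 3-Horn; 4-NAE | all classical literals | iff CNF-SAT is |
| ternary $\mathcal L_\triangle$-clauses | $\mathcal L_\triangle$-literals | iff CNF-SAT is |

*Table 1: Some instances of the dichotomy. Each fragment has finitely many schemata.*

**Plan of the Paper.** Section 2 contains the preliminaries. In Section 3, we define capacity and memory and state the main theorems. Section 4 presents the algorithms, and Section 5 the reductions to and from CNF-SAT. Section 6 treats classical logic and $\mathsf{BD}$. Section 7 lists what remains open.

## 2 Finite-Valued Logics and Satisfiability

Fix a set $D$ of $d\geq2$ truth values. A formula schema with $r$ variables determines a relation $R\subseteq D^r$, consisting of the tuples on which it takes a designated value. We therefore work directly with relations.

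**Definition 1.** A *constraint* is an expression $R(p_1,\dots,p_r)$, where the variables need not be distinct. A *literal* is a constraint $p\in S$, where $\varnothing\neq S\subsetneq D$ is its *sign*. *Clauses* and *terms* are disjunctions and conjunctions of literals.

A *fragment* is a pair $(\mathcal T,\mathcal L)$ of a finite set of relations and a set of signs. We call $\mathcal L$ *separating* if, for all $a\neq b$, some sign in $\mathcal L$ contains $a$ but not $b$.

**Example 2.** In classical logic, $\{\{0\},\{1\}\}$ is separating. The set $\{\{1\}\}$, which gives positive abduction, is not.

The values of $\mathsf{BD}$ are $\mathbf T,\mathbf B,\mathbf N,\mathbf F$, and the first two are designated. Conjunction and disjunction are the meet and join of the lattice $\mathbf F<\mathbf B,\mathbf N<\mathbf T$. Negation swaps $\mathbf T$ and $\mathbf F$ and fixes the other values.

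- The $\mathcal L_\triangle$-literals have signs $\{\mathbf T,\mathbf B\}$, $\{\mathbf F,\mathbf B\}$, and their complements. This set is separating.
- The atomic $\mathcal L_\circ$-literals have signs $\{\mathbf T,\mathbf B\}$, $\{\mathbf F,\mathbf B\}$, $\{\mathbf T,\mathbf F\}$, and $\{\mathbf B,\mathbf N\}$. This set is not separating, since every sign containing $\mathbf N$ contains $\mathbf B$.

**Convention 1.** The number $k\geq2$ bounds the arities in $\mathcal T$. Constants may depend on the fragment, and $O^*$ hides factors polynomial in the input length. Algorithms may use exponential space and, unless called deterministic, bounded-error randomness. A problem on $n$ variables with $d$ values is *improvable* if it can be solved in time $O^*((d-\varepsilon)^n)$ for some $\varepsilon>0$. In CNF-SAT, the width and number of clauses are unrestricted.

We need two elementary facts. A *subcube* $Q\subseteq D^N$ fixes some variables and leaves the other $\dim Q$ variables free. Put $\lambda=(d^k-1)^{1/k}$, so that $d-1\leq\lambda<d$.

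**Lemma 1.** *The models of a set of constraints of arity at most $k$ on $N$ variables can be partitioned, in deterministic time $O^*(\lambda^N)$, into subcubes such that $\sum_Q\mu^{\dim Q}\leq\mu^N$ for every $\mu\geq\lambda$.*

*Proof.* If some constraint is identically false, stop. If all are identically true, output the current subcube. Otherwise, choose a constraint that is not identically true, with $j\leq k$ unassigned variables. Branch over its at most $d^j-1\leq\lambda^j\leq\mu^j$ satisfying assignments. Both bounds follow by induction. ∎

In *$q$-ary avoidance*, we are given $t$ variables with $q$ values and a list of partial assignments, called *patterns*. We must decide whether some assignment extends none of them.

**Lemma 2.** *Let $q\geq2$ and $\gamma>0$. If $q$-ary avoidance is improvable for patterns of length at most $\gamma t$, then CNF-SAT is improvable.*

*Proof.* Let the assumed algorithm run in time $O^*(c^t)$ with $1\leq c<q$. Choose integers $b,h$ with $c^h<2^b\leq q^h$. Consider a CNF with $\nu$ variables and $m$ clauses, and put $r=\lfloor\gamma\nu/b\rfloor$.

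We first reduce the width to $r$, following Schuler (2005). Given a longer clause, either shorten it to its first $r$ literals or make these literals false. Along any branch, the first option occurs at most $m$ times and the second at most $\nu/r=O(1)$ times. Thus, we obtain polynomially many formulas.

Next, represent each group of $b$ Boolean variables by $h$ variables with $q$ values, using a fixed surjection. Then $t=h\lceil\nu/b\rceil$, and each clause becomes at most $q^{\gamma t}$ patterns of length at most $hr\leq\gamma t$. The total time is $O^*(c^tq^{O(\gamma t)})$. We are free to decrease $\gamma$, and for small $\gamma$ this is $O^*((2-\varepsilon)^\nu)$. ∎

## 3 Abduction, Capacity, and Memory

**Definition 2.** A *frame* over $(\mathcal T,\mathcal L)$ is a pair $\langle\Gamma,\mathsf H\rangle$ on a set of $n\geq1$ variables. Here $\Gamma$ is a set of $\mathcal T$-constraints, and $\mathsf H$ is a set of literals with signs in $\mathcal L$. The variables not occurring in $\mathsf H$ are *observable*.

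An *abduction problem* $\langle\Gamma,\chi,\mathsf H\rangle$ adds a conjunction $\chi$ of clauses over the observable variables. A *solution* is a possibly empty conjunction $\tau$ of literals from $\mathsf H$ such that $\Gamma\wedge\tau$ has a model and all its models satisfy $\chi$. We write $\mathsf{ABD}(\mathcal T,\mathcal L)$ for the problem of deciding whether a solution exists.

Since $\tau$ and $\chi$ share no variables, a solution does not entail $\chi$ by itself unless $\chi$ is valid.

For a variable $p$, write $a\preceq_p b$ if every literal on $p$ in $\mathsf H$ that holds at $a$ also holds at $b$. We extend this preorder to valuations coordinatewise. We call $p$ *full* if $\preceq_p$ is equality. Observable variables are never full, and if $\mathcal L$ is not separating, no variable is.

A *witness* is a model $\alpha$ of $\Gamma$ such that every model $\beta\succeq\alpha$ of $\Gamma$ satisfies $\chi$.

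**Lemma 3.** *A problem has a solution iff it has a witness. Every model of $\Gamma$ above a witness is a witness.*

*Proof.* Let $\tau_\alpha$ be the conjunction of all hypotheses true at $\alpha$. Its models are the valuations $\beta\succeq\alpha$. So, if $\alpha$ is a witness, $\tau_\alpha$ is a solution. Conversely, if $\tau$ is a solution, every model of $\Gamma\wedge\tau$ is a witness. The last claim follows by transitivity. ∎

Exhaustive search thus takes time $O^*(d^n)$. Starting from the models of $\Gamma\wedge\neg\chi$, we mark everything below them by changing one coordinate at a time, and then look for an unmarked model of $\Gamma$.

**Definition 3 (Capacity).** Suppose that $\Gamma\wedge\tau$ has a model. The *prediction* of $\tau$ is the set of restrictions of these models to the observable variables. Let $\mathsf{cap}(\Gamma,\mathsf H)$ be the number of inclusion-minimal predictions. The *capacity* of the fragment is
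$$\kappa(\mathcal T,\mathcal L)=\sup\mathsf{cap}(\Gamma,\mathsf H)^{1/n},$$
where the supremum ranges over all frames.

An observation has a solution iff it holds throughout some minimal prediction. Each minimal prediction is the prediction of some $\tau_\alpha$, so $1\leq\kappa\leq d$. The minimal predictions of a disjoint union of frames are the products of those of its parts.

We now isolate the mechanism of Example 1. We write $z[i\mapsto b]$ for the word $z$ with its $i$-th entry replaced by $b$.

**Definition 4 (Memory).** A *board* is a set $\Phi$ of $\mathcal T$-constraints whose variables are divided into $N$ *cells* and $w\geq1$ *controls*. It must have an *idle word* $\eta\in D^w$, such that $(z,\eta)\models\Phi$ for all $z\in D^N$.

Let $a\neq b$. A cell $i$ is *$(a,b)$-marked* in $z$ if $z_i=a$ and there are $y\in D^w$ and $\phi\in\Phi$ with
$$(z[i\mapsto b],y)\models\Phi\quad\text{and}\quad(z,y)\not\models\phi .$$
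We call $(y,\phi)$ a *certificate* for the mark. Note that $\phi$ contains $i$.

A board is an *$(a,b)$-memory* if each constraint contains at most one cell and, in every $z$, every cell with value $a$ is $(a,b)$-marked. We say that $\mathcal T$ *has memory* if, for all $a\neq b$, there are $(a,b)$-memories with $N/w$ arbitrarily large.

In a memory, whenever a cell holds $b$, some control word compatible with the contents shows that the cell does not hold $a$.

**Convention 2.** Boards may use constants, represented by $d$ extra controls that take the intended values in the idle word and in all certificates. Fixing cells to constants and deleting constraints both preserve boards. A remaining cell stays marked in $z$ if the other cells are fixed as in $z$ and the constraint of its certificate is kept.

**Theorem 1 (Dichotomy).** *For every fragment, $\kappa(\mathcal T,\mathcal L)=d$ iff $\mathcal L$ is separating and $\mathcal T$ has memory. Moreover:*

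1. *If $\kappa<d$, then $\mathsf{ABD}(\mathcal T,\mathcal L)$ is improvable by a deterministic algorithm.*
2. *If $\kappa=d$, then $\mathsf{ABD}(\mathcal T,\mathcal L)$ is improvable iff CNF-SAT is.*

In diagnosis, the frame is fixed and the observations vary, which motivates compiling the frame (cf. Liberatore and Schaerf 2007). Call a base $c$ *attainable after compilation* if each frame can be replaced by a string of length $O^*(c^n)$ from which solution existence can be decided, for any observation, in time $O^*(c^n)$.

**Theorem 2 (Capacity).** *For every fragment:*

1. *If $\mathsf{ABD}(\mathcal T,\mathcal L)$ can be solved in time $O^*(c^n)$ with $1\leq c<\kappa$, then CNF-SAT is improvable. If such a base is attainable after compilation, then CNF-SAT is improvable with advice that depends only on the number of variables and has length within the time bound.*
2. *Every base $c>\kappa$ is attainable after compilation.*

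Statement 2 of Theorem 2 is the only result in this paper that uses the new algorithms for $k$-SAT.

## 4 Beating Exhaustive Search

### 4.1 Variables That Cannot Be Fixed

We first deal with problems in which many variables are not full.

**Proposition 1.** *For every $\delta>0$, problems with at least $\delta n$ non-full variables are improvable by a deterministic algorithm.*

*Proof.* We compute two short lists of valuations and then compare them without visiting the whole cube. We may assume that $n$ is large.

*The lists.* Let $Z$ be the set of non-full variables. For each $p\in Z$, choose $a_p\neq b_p$ with $a_p\preceq_p b_p$. For every assignment outside $Z$, apply Lemma 1 to $\Gamma$. From each subcube, list the points in which no free variable $p$ has value $a_p$. Every model of $\Gamma$ lies below a member of the resulting list $A$, and
$$|A|\leq d^{n-|Z|}\lambda^{|Z|}\leq d^n2^{-\varepsilon_1n}$$
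for some $\varepsilon_1>0$.

The negation of a clause is a set of unary constraints. Treating each clause of $\chi$ in the same way, we obtain a list $B$ of $O^*(d^n2^{-\varepsilon_1n})$ models of $\Gamma\wedge\neg\chi$ such that every model of this formula lies below one of them. By Lemma 3, a solution exists iff some $\alpha\in A$ lies below no $\beta\in B$.

*A small search space.* Choose $\rho\in(0,1)$ so that Hamming balls of radius $\rho n$ have at most $2^{\varepsilon_1n/2}$ points. Let $P$ be the number of preorders on $D$. Group variables with the same preorder into blocks of size $s=\lfloor\rho n/(2P)\rfloor$. At most $\rho n/2$ variables are left over.

Put $\theta=\rho/(2d^2)$. An assignment to a block is *balanced* if each value occurs $s/d\pm\theta s$ times. Let $\mathcal S$ consist of the valuations that are unbalanced on some block or lie within distance $\rho n$ of $A\cup B$. By Hoeffding's inequality, $\mathcal S$ has size $O^*((d-\varepsilon)^n)$, and it can be listed within this time.

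We claim that, whenever $\alpha\in A$, $\beta\in B$, and $\alpha\preceq\beta$, there is an increasing path from $\alpha$ to $\beta$ in $\mathcal S$ that changes one coordinate at a time. A graph search in $\mathcal S$ then solves the problem.

*Proof of the claim.* Suppose that some block has an unbalanced assignment lying between those of $\alpha$ and $\beta$. First move that block to this assignment, staying close to $\alpha$. Then move all other variables to their values in $\beta$, staying unbalanced. Finally, finish the block, staying close to $\beta$.

Otherwise, $\alpha$ and $\beta$ are balanced on every block. The preorder of each block is also antisymmetric, since replacing all occurrences of a value in $\alpha$ by an equivalent value would unbalance it. Number the values $0,\dots,d-1$ along a linear extension of this order. By balance, the sums of these numbers for $\alpha$ and $\beta$ differ by at most $d^2\theta s=\rho s/2$ on the block. Every coordinate where they disagree contributes at least $1$. Thus, $\alpha$ and $\beta$ have distance at most $\rho n$, and any direct path stays in $\mathcal S$. ∎

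### 4.2 Reduction to Boards

In the *board problem*, we are given a board $\Phi$ and a list $\mathsf{Bad}\subseteq D^w$. We seek a *good* word $z$, meaning that $(z,y)\not\models\Phi$ for every $y\in\mathsf{Bad}$. An algorithm is *fast* if it takes time $(d-\varepsilon)^N2^{O(w)}\mathrm{poly}(N)$ for some $\varepsilon>0$.

**Lemma 4.** *If the board problem for $\mathcal T$ has a fast algorithm, then $\mathsf{ABD}(\mathcal T,\mathcal L)$ is improvable. The reduction is deterministic.*

*Proof.* Let $\delta>0$ be small. By Proposition 1, we may assume that the set $Y$ of non-full variables has fewer than $\delta n$ elements. For each $\eta\in D^Y$, use Lemma 1 to partition $\{x:(x,\eta)\models\Gamma\}$ into subcubes.

Each subcube $Q$ turns $\Gamma$ into a board. Its cells are the free variables of $Q$, its controls are $Y$ and the constants, and its idle word is $\eta$. Let $\mathsf{Bad}$ consist of the assignments $y\succeq\eta$ to $Y$ that violate $\chi$, with the constants at their intended values. For $x\in Q$, the valuation $(x,\eta)$ is a witness iff the free part of $x$ is good.

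Put $\mu=\max(\lambda,d-\varepsilon)$. By Lemma 1, the total time is $O^*(\mu^n2^{O(\delta n)})$. Since $\mu<d$ does not depend on $\delta$, a small $\delta$ suffices. ∎

### 4.3 Boards Without Memory

In this subsection, $\mathcal T$ does not have memory. Fix $a\neq b$ and $C$ such that every $(a,b)$-memory has $N\leq Cw$, and write *marked* for $(a,b)$-marked.

The next lemma shows that few words have many marks. Its combinatorial core is a shattering statement for partial words, as in Kerr and Li (2007, Lemma 3.3). We prove it by adapting the mistake-counting argument of Alon, Hanneke, Holzman, and Moran (2021).

**Lemma 5.** *For every $\theta>0$, there is $\varepsilon>0$ such that, on any board with $s$ cells and $w$ controls, at most $(d-\varepsilon)^s2^{O(w)}$ words have $\theta s$ or more marked cells.*

*Proof.* Let $B$ be the set of these words. Assume first that each constraint contains at most one cell.

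For $z\in B$, obtain $z^*$ by replacing every unmarked $a$ with a new symbol $*$. Let $B^*$ be the set of all $z^*$. A set $S\subseteq B^*$ *shatters* a set $J$ of cells if every word in $D^J$ is the restriction of a member of $S$. In that case, the constraints containing cells of $J$ form an $(a,b)$-memory, so $|J|\leq Cw$. The number $\mathsf{sh}(S)$ of shattered sets is therefore at most $\binom{s}{\leq Cw}$.

For a cell $i$ and $e\in D$, let $S_e$ consist of the members of $S$ with $e$ at $i$. Then
$$\sum_{e\in D}\mathsf{sh}(S_e)\leq(d-1)\,\mathsf{sh}(S).\tag{1}$$
Indeed, no $S_e$ shatters a set containing $i$. A set $J$ shattered by some $S_e$ is shattered by $S$. If it is shattered by all $d$ of them, then $S$ also shatters $J\cup\{i\}$, and $d\leq2(d-1)$. By (1), we can fix a value $e(S,i)$ for which $\mathsf{sh}(S_e)\leq(1-1/d)\,\mathsf{sh}(S)$.

Scan a word $z^*$ from left to right, starting with $S=B^*$. At cell $i$, put $e_i=e(S,i)$. If $z^*_i=e_i$, call $i$ a *hit* and replace $S$ by $S_{e_i}$. Otherwise, leave $S$ unchanged. Since $z^*$ always belongs to $S$, we have $\mathsf{sh}(S)\geq1$. Hence, there are at most $d\ln\binom{s}{\leq Cw}$ hits.

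Given $\mu>0$, this number is at most $\mu s$ whenever $w\leq\delta s$, for a suitable $\delta>0$. If $w>\delta s$, the lemma is trivial, as $d^s=2^{O(w)}$.

The set $E$ of hits determines all the values $e_i$, and hence the set $L=\{i\notin E:e_i\neq a\}$. Every marked cell outside $E$ lies in $L$, so $|L|\geq(\theta-\mu)s$. Moreover, $z_i\neq e_i$ for $i\in L$. Consequently,
$$|B|\leq\binom{s}{\leq\mu s}\,d^s\,(1-1/d)^{(\theta-\mu)s},$$
which gives the bound when $\mu$ is small.

For a general board, choose a certificate for each mark of each $z\in B$. Put every cell into a random set $I$ independently with probability $1/k$. A mark at $i$ *survives* if $i$ is the only cell of $I$ in the constraint of its certificate. This has probability at least $\frac1k(1-\frac1k)^{k-1}\geq\frac1{3k}$.

Put $\theta'=\theta/(6k)$. Each word of $B$ has at least $2\theta's$ surviving marks in expectation, and so at least $\theta's$ with probability at least $\theta'$. Thus, for some $I$, at least $\theta'|B|$ words have $\theta's$ surviving marks. If $B\neq\varnothing$, this forces $|I|\geq\theta's$.

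Fix the cells outside $I$ in every possible way, and delete the constraints with two or more cells in $I$. The first case, applied with $\theta'$, gives
$$\theta'|B|\leq d^{s-|I|}(d-\varepsilon')^{|I|}2^{O(w)}.$$
The lemma follows. ∎

The counting bound does not yet tell us how to find these words. We find them by treating two parts of the board independently.

**Proposition 2.** *If $\mathcal T$ does not have memory, its board problem has a fast deterministic algorithm.*

*Proof.* Suppose that good words exist, and let $z$ be one with the fewest occurrences of $a$. If $z_i=a$, then $z[i\mapsto b]$ is not good. Some $y\in\mathsf{Bad}$ therefore satisfies $\Phi$ with $z[i\mapsto b]$ but not with $z$. Thus, every such cell $i$ is marked. Let $\phi_i$ be the constraint of a certificate.

Form $R=8kd+1$ disjoint blocks of $s=\lfloor N/R\rfloor$ cells. First test all words with fewer than $s/(2d)$ occurrences of $a$ in some block. These form an exponentially small fraction of $D^N$.

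Suppose that $z$ is not among them. For distinct blocks $I,J$, let $e(I,J)$ count the cells $i\in I$ with $z_i=a$ for which $\phi_i$ meets $J$. We have $\sum_Je(I,J)\leq ks$. Hence, some pair satisfies
$$e(I,J)+e(J,I)\leq\frac{2ks}{R-1}=\frac{s}{4d}.$$
Fix the cells outside $I\cup J$ as in $z$. Let $\Phi_I$ be the board on $I$ obtained by deleting all constraints that meet $J$, and define $\Phi_J$ symmetrically. Then $z|_I$ and $z|_J$ each have at least $s/(4d)$ marks on their respective boards.

The algorithm tries every pair $I,J$ and every assignment to the other cells. It lists the words with at least $s/(4d)$ marks on $\Phi_I$, and separately on $\Phi_J$, by exhaustive search. It then tests all combinations from the two lists. One of the words tested is $z$. By Lemma 5, this stage takes time
$$d^{N-2s}\bigl(d^s+(d-\varepsilon)^{2s}\bigr)\,2^{O(w)}\mathrm{poly}(N).$$
Since $s$ is a fixed fraction of $N$, the algorithm is fast. ∎

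## 5 Reductions to and from CNF-SAT

### 5.1 Capacity Is a Lower Bound

We will use disjoint copies of a small frame as variables, with its minimal predictions as their values. Calabro, Impagliazzo, and Paturi (2013) similarly use a few quantified variables to test many clauses. Our difficulty is that one minimal prediction may be covered by the others. An observation can then exclude a value but cannot confirm it.

We recover values by counting within groups. Guessing block weights is a device of Cygan et al. (2016). Here the groups must overlap, and the next lemma keeps their overlaps small.

**Lemma 6.** *Let $K\geq2$, $\theta>0$, and $g\geq4/\theta$. There is $\gamma>0$ with the following property. For $t$ divisible by $g$, choose $K$ independent uniformly random partitions of $[t]$ into groups of size $g$. With probability at least $0.9$, every family of at most $\gamma t$ groups can be ordered so that each group shares at most $\theta g$ points with the union of its predecessors.*

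*Proof.* It suffices that every nonempty family of $s\leq\gamma t$ groups has a member sharing at most $\theta g$ points with the others. We can then place that member last and continue.

If a family has no such member, its union has fewer than $sg-\theta sg/2\leq sg-2s$ points. Generate the partitions from random permutations, and reveal the $sg$ entries of the family one by one. For $\gamma g\leq1/2$, each entry repeats an earlier point with probability at most $2sg/t$. Thus, the probability that some family of size $s$ fails is at most
$$\Bigl(\frac{\mathrm eKt}{gs}\Bigr)^{s}\,2^{sg}\Bigl(\frac{2sg}{t}\Bigr)^{2s}\leq(4\mathrm eK2^gg\gamma)^s .$$
For small $\gamma$, the sum over $s\geq1$ is at most $0.1$. ∎

**Proposition 3.** *Statement 1 of Theorem 2 holds.*

*Proof.* Choose a frame with $n_0$ variables and $K>c^{n_0}$ minimal predictions $P_1,\dots,P_K$. For $j'\neq j$, fix a point $y(j',j)\in P_{j'}\setminus P_j$.

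By Lemma 2, it suffices to improve $K$-ary avoidance with $t$ variables and $m$ patterns of length at most $\gamma t$. We use $t$ disjoint copies of the frame. Their minimal predictions are the products $P_x=\prod_iP_{x_i}$ for $x\in[K]^t$.

*Tests.* A *test* is given by a set $U\subseteq[t]$ and two words $u,o\in[K]^U$. It assigns $y(u_i,o_i)$ to the observable variables of copy $i$, for each $i\in U$ with $u_i\neq o_i$. The test *catches* $x$ if this partial assignment extends to a point of $P_x$. By construction:

- **(a)** If $x$ extends $u$, then $x$ is caught.
- **(b)** If $x$ is caught, $i\in U$, and $x_i=o_i$, then $u_i=o_i$.

The negation of a test is a clause. A conjunction of such clauses has a solution iff some $x$ is caught by none of the tests.

*Groups and colours.* Pad $t$ to a multiple of $g$, and take partitions $\mathcal P_1,\dots,\mathcal P_K$ as in Lemma 6. For a group $G\in\mathcal P_j$, put $J_G(x)=\{i\in G:x_i=j\}$. For every $x$,
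$$\sum_G|J_G(x)|=t.\tag{2}$$
Colour the subsets of each group so that distinct sets $J,J'$ of the same colour have equal size and satisfy $|J'\setminus J|>\theta g$. A greedy colouring uses at most $(g+1)\binom{g}{\leq2\theta g}$ colours.

We try every choice of a colour $c_G$ for each group such that the associated sizes $s_G$ sum to $t$. Given $\zeta>0$, there are at most $2^{\zeta t}$ choices if $\theta$ is small and $g$ is large. For a fixed choice, let $\mathcal C$ be the set of $x$ such that each $J_G(x)$ has colour $c_G$. By (2), every $x$ belongs to $\mathcal C$ for some choice.

*Enforcing the colours.* For each $G\in\mathcal P_j$, include the tests with $U=G$ and $o$ constantly $j$ for which $|J_G(u)|\leq s_G$ and $J_G(u)$ does not have colour $c_G$.

No $x\in\mathcal C$ is caught by these tests. Otherwise, (b) would give $J_G(x)\subseteq J_G(u)$, and the sizes would force equality. Conversely, suppose that $x$ is not caught. By (a), each $J_G(x)$ has colour $c_G$ or has size greater than $s_G$. By (2), the latter never happens, so $x\in\mathcal C$.

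*Excluding a pattern $\pi$.* For each $i$ in the domain of $\pi$, select the group of $\mathcal P_{\pi_i}$ containing $i$. Order the selected groups as in Lemma 6, and let $U$ be their union. Put $o_i=j$ if the first selected group containing $i$ comes from $\mathcal P_j$. Include the tests $(U,u,o)$ such that $u$ extends $\pi$ and $J_G(u)$ has colour $c_G$ for every selected $G$.

If $x\in\mathcal C$ extends $\pi$, it is caught by (a). Conversely, let $x\in\mathcal C$ be caught by one of these tests, and let $G$ be selected. By (b), every point of $J_G(x)\setminus J_G(u)$ lies in an earlier group. There are at most $\theta g$ such points. Since the two sets have the same colour, they are equal. Thus, $x$ extends $\pi$.

The resulting abduction problem therefore has a solution iff some $x\in\mathcal C$ avoids all patterns. It has $n_0t$ variables and $O(t)+mK^{g\gamma t}$ clauses. The total time is
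$$O^*\bigl(2^{\zeta t}\,c^{n_0t}\,K^{O(g\gamma t)}\bigr).$$
Choose $\zeta$ with $2^\zeta c^{n_0}<K$, then $\theta$ and $g$, and finally $\gamma$. This gives a base below $K$.

The frame used depends only on $t$. Its compiled form can therefore be supplied as advice, which proves the second assertion. ∎

### 5.2 CNF-SAT Is the Only Obstacle

We use Håstad's switching lemma in the form given by Beame (1994). Consider a $k$-DNF on $M$ variables and a uniformly random restriction leaving exactly $pM$ variables free, where $p\leq1/7$. The canonical decision tree of the restricted formula has depth at least $s$ with probability at most $(7pk)^s$. This tree can be explored to depth $s$ in time $O^*(2^s)$. Its use below follows the approach of Impagliazzo, Matthews, and Paturi (2012).

**Proposition 4.** *If CNF-SAT is improvable, then so is $\mathsf{ABD}(\mathcal T,\mathcal L)$ for every fragment.*

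*Proof.* Suppose that CNF-SAT on $\ell$ variables takes time $O^*((2-\varepsilon)^\ell)$. We give a fast algorithm for the board problem and apply Lemma 4.

Fix two values $a,b$. Try every choice of the set of cells with values in $\{a,b\}$ and every assignment from $D\setminus\{a,b\}$ to the other cells. This leaves a Boolean problem on some number $M$ of cells. For each $y\in\mathsf{Bad}$, the condition $(z,y)\not\models\Phi$ is a $k$-DNF. So we must satisfy a conjunction of at most $d^w$ such formulas.

Choose a random set of $\ell=\lfloor M/(14k)\rfloor$ cells, and try all assignments to the others. Put $s=\lceil\sigma M\rceil$ for a small $\sigma>0$. If all restricted formulas have canonical trees of depth below $s$, their rejecting leaves give an equivalent CNF with at most $d^w2^s$ clauses. We pass it to the assumed algorithm, repeated to make errors negligible. Otherwise, we use exhaustive search on the $\ell$ cells. The expected fraction of assignments requiring this is at most $d^w2^{-s}$.

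Up to polynomial factors, the expected time is
$$2^{O(w)}\Bigl(2^{M-\ell}(2-\varepsilon)^\ell\,2^{O(\sigma M)}+2^{(1-\sigma)M}\Bigr).$$
For small $\sigma$, this is $2^{O(w)}(2-\varepsilon')^M$ with $\varepsilon'>0$. Summing over the initial choices by the binomial theorem gives $2^{O(w)}(d-\varepsilon')^N$. ∎

### 5.3 Proofs of the Main Theorems

*Proof of Theorem 1.* Suppose that $\mathcal L$ is separating and $\mathcal T$ has memory. Given $C$, choose an $(a,b)$-memory with $N/w\geq C$ for every pair $a\neq b$. By taking disjoint copies, we may assume that they all have the same number $N$ of cells. Identify their cells and keep their controls disjoint. Let $\mathsf H$ contain all $\mathcal L$-literals on the cells.

Each $z\in D^N$ can now be assumed, and the idle words show that it is consistent. Let $z\neq z'$, say $z_i=b\neq a=z'_i$. Take a certificate for cell $i$ in $z[i\mapsto a]$, and let the other memories be idle. This control word is compatible with $z$. It is incompatible with $z'$, because the constraint of the certificate contains no other cell.

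The $d^N$ predictions are thus pairwise incomparable, and every prediction contains one of them. So $\mathsf{cap}=d^N$ with at most $N(1+d^2/C)$ variables. Letting $C$ grow gives $\kappa=d$. Statement 2 follows from Propositions 3 and 4.

Now suppose that $\mathcal L$ is not separating or $\mathcal T$ does not have memory. In the first case, apply Proposition 1. In the second, apply Proposition 2 and Lemma 4. Both give deterministic algorithms running in time $O^*((d-\varepsilon)^n)$.

It remains to show that $\kappa<d$ in these cases. The candidate witnesses examined by the algorithms do not depend on $\chi$, and they include a witness whenever one exists. For a minimal prediction $P$, let $\chi$ have exactly the models $P$. Some candidate $\alpha$ is then a witness, and $\tau_\alpha$ has prediction $P$ by minimality. Hence, $\mathsf{cap}\leq(d-\varepsilon)^n\mathrm{poly}(n)$ for every frame. Taking many disjoint copies of a frame removes the polynomial factor, so $\kappa\leq d-\varepsilon$. ∎

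*Proof of Theorem 2.* Statement 1 is Proposition 3. For Statement 2, we use the following result (arXiv:2612.34699, Corollary 2): for all fixed $r$ and $\delta>0$, the satisfying assignments of an $r$-CNF on $n$ variables can be counted in time $O(2^{\delta n})$.

Store $\Gamma$ and one term for each of the at most $\kappa^n$ minimal predictions. A stored term $\tau$ is a solution iff $\Gamma\wedge\tau\wedge\neg\xi$ is unsatisfiable for every clause $\xi$ of $\chi$. Encoding truth values in binary turns each such test into a bounded-width CNF on $O(n)$ variables. Thus, all tests together take time $O^*(\kappa^n2^{\delta n})$ for any $\delta>0$. ∎

## 6 Abduction in Classical Logic and in $\mathsf{BD}$

### 6.1 Recognising Memory

We now evaluate the criterion for the usual fragments. The Boolean constraint $r$-NAE states that $r$ literals do not all have the same value.

**Proposition 5.**

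1. *A finite set of clause schemata has memory iff, for all $a\neq b$, some schema of length at least $3$ has a sign containing $b$ but not $a$.*
2. *$\mathcal T$ has no memory if its relations are conjunctions of binary relations. The same holds if $D$ is a subset of a field and the relations are defined by linear equations.*
3. *4-NAE has memory, but 3-NAE does not.*

*Proof.* For sufficiency in Statement 1, use the grid of Example 1. Put $x_{ij}$ in the position with the given sign and $u_i,v_j$ in two other positions. Falsify the remaining positions by constants. The idle word satisfies all literals on the $u_i$ and $v_j$. To mark $x_{ij}$, falsify only those on $u_i$ and $v_j$. This gives $s^2$ cells and $2s+d$ controls.

For the upper bounds, take an $(a,b)$-memory and fill all cells with $a$. Choose a certificate $(y^i,\phi_i)$ for each cell. Then $y^i$ violates $\phi_i$ and satisfies every $\phi_j$ with $j\neq i$. So the $\phi_i$ are $N$ conditions on the controls, none of which follows from the others.

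If each involves at most one control, then $N\leq2^dw$. This proves necessity in Statement 1, since each $\phi_i$ must have a sign containing $b$ but not $a$. After splitting constraints into their conjuncts, it also covers binary relations. For linear equations, the idle word is a common solution, so the $\phi_i$ are linearly independent and $N\leq w$.

For Statement 3, fixing one argument of 4-NAE gives both positive and negative ternary clauses, and the grid applies.

Consider a memory over 3-NAE. Complement controls so that the idle word is zero. Each nontrivial constraint with a cell $x$ then has the form $\mathrm{NAE}(l,u,\neg v)$, where $l$ is $x$ or $\neg x$. It requires $u\leq v$ for one value of $x$ and $v\leq u$ for the other. Regard it as an edge between controls, owned and oriented by $x$.

As long as there is a cycle of length at least $2$ whose edges are owned by distinct unassigned cells, assign these cells to make it directed, and contract it. This forces the controls on the cycle to be equal. A cycle of length $r$ removes $r-1\geq r/2$ vertices, so at most $2w$ cells are assigned in total.

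At the end, fewer than $w$ unassigned cells own a non-loop edge, since otherwise there would be another cycle. If $N\geq3w$, some unassigned cell therefore owns only loops. It is not marked in any word extending the partial assignment, a contradiction. ∎

The proof shows that memory requires superlinear *non-redundancy* in the sense of Bessiere, Carbonnel, and Katsirelos (2020), with constants allowed.

Capacity also has a concrete meaning below $d$. Let $\mu_k$ be the supremum of $M^{1/n}$ over all $k$-CNFs with $n$ variables and $M$ maximal models.

**Proposition 6.** *For $k\geq3$, positive abduction over $k$-CNF theories has capacity $\mu_k$.*

*Proof.* Each minimal prediction belongs to $\tau_\alpha$ for a maximal model $\alpha$, so $\kappa\leq\mu_k$. Conversely, take many disjoint copies of any $k$-CNF, and pad them to $s^2$ variables $x_{ij}$. Make all $x_{ij}$ positive hypotheses, and add the clauses $\neg x_{ij}\vee u_i\vee v_j$. Distinct maximal models of the original copies give incomparable predictions, and every prediction contains one of these. The $2s$ new variables are negligible as $s$ grows. ∎

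Lagerkvist, Maizia, and Schmidt consider observations that are terms. All our algorithms apply to their setting: a variable that is both a hypothesis and an observation can be set to true, and unary constraints do not create memory. Horn clauses have memory, but for terms we can still do better.

**Proposition 7.** *With term observations, classical abduction is improvable for every finite Horn or dual Horn language.*

*Proof.* By symmetry, consider Horn languages. Their relations, as well as both signs, are closed under coordinatewise conjunction. In Lemma 4, $\mathsf{Bad}$ is now a union of at most $2w$ sets, one for each observed literal. Each is closed under conjunction.

Let $z$ be a good word with the fewest zeros. For each zero $i$, some $y^i\in\mathsf{Bad}$ satisfies $(z[i\mapsto1],y^i)\models\Phi$. If $y^i$ and $y^j$ lay in the same set for $i\neq j$, then $(z,y^i\wedge y^j)\models\Phi$ would contradict goodness. So $z$ has at most $2w$ zeros. There are at most $4^w(3/2)^N$ such words, and testing them is fast. ∎

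Thus, in their setting, positive abduction is improvable for *every* finite language. Symmetric abduction is improvable for all finite Horn, dual Horn, bijunctive, and affine languages, and for 3-NAE.

### 6.2 Expansions of $\mathsf{BD}$

The *information order* is $\mathbf N<\mathbf T,\mathbf F<\mathbf B$. Call a formula *persistent* if it remains designated when the value of a variable is raised in this order. All formulas over $\{\neg,\wedge,\vee\}$ are persistent, whereas $\circ p$ and $\neg\triangle p$ are not.

**Proposition 8.** *Consider any expansion of $\mathsf{BD}$ by truth-functional connectives.*

1. *With atomic $\mathcal L_\circ$-literals as hypotheses, abduction is improvable for every finite set of schemata.*
2. *With $\mathcal L_\triangle$-literals, the same holds if all formulas are persistent. Otherwise, some four schemata have capacity $4$.*

*Proof.* Statement 1 holds because the signs are not separating. If all formulas are persistent, no cell is ever $(\mathbf B,\mathbf N)$-marked, so there is no memory.

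Otherwise, there are a formula $\phi$, values $\bar c$, and a covering pair $u<u'$ such that $\phi(u,\bar c)$ is designated and $\phi(u',\bar c)$ is not. One of the expressions
$$p\wedge\mathbf B,\qquad\neg(p\wedge\mathbf B),\qquad p\vee\mathbf N,\qquad\neg(p\vee\mathbf N)$$
takes the value $u'$ when $p$ is designated and $u$ when it is not. Substituting it into $\phi$ gives a formula $\psi(p)$, with constants, that is designated iff $p$ is not.

Take the schemata $l\vee q\vee r$ for $l\in\{p,\neg p,\psi(p),\psi(\neg p)\}$, with the constants replaced by additional variables. The four choices of $l$ give the separating $\mathcal L_\triangle$-signs. By Convention 2, the grid of Proposition 5 provides all the required memories. ∎

Finally, we return to the problems of Bienvenu, Inoue, and Kozhemiachenko (2024). Here $\Gamma$ is any set of formulas over $\{\neg,\wedge,\vee\}$, and $\chi$ may share variables with $\mathsf H$. Lemma 3 remains valid.

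**Theorem 3.** *Let $\chi$ be a CNF over the literals $p$ and $\neg p$. The existence of an $\mathcal L_\triangle$-solution can be decided in time $O^*(4^n)$, and that of an $\mathcal L_\circ$-solution in time $O^*(3^n)$. Neither base can be lowered unless CNF-SAT is improvable, even when $\Gamma$ is in CNF.*

*Proof.* The first bound is exhaustive search. For $\mathcal L_\circ$, we have $\mathbf N\preceq_p\mathbf B$ for every $p$, and $\Gamma$ is persistent. Thus, it suffices to seek witnesses in $\{\mathbf T,\mathbf F,\mathbf B\}^n$.

Fix a clause $\xi$ of $\chi$. A model of $\Gamma$ falsifying $\xi$ assigns $\mathbf B$ to no variable of $\xi$. On the other variables, we may replace $\mathbf N$ by $\mathbf B$. So it suffices to tabulate these models on a product of three-element sets $G_p$.

Transform the table one variable at a time. The new entry at $a\in\{\mathbf T,\mathbf F,\mathbf B\}$ is true iff the old entry is true at some $b\in G_p$ with $a\preceq_p b$. In time $O^*(3^n)$, this finds all candidates lying below a countermodel of $\xi$. Repeating this for every clause decides the problem.

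For the lower bounds, let $E$ be the set of all four values for $\mathcal L_\triangle$, and $\{\mathbf T,\mathbf F,\mathbf B\}$ for $\mathcal L_\circ$. In both cases, each value in $E$ can be specified by a term. We reduce from avoidance over $E$, with $t$ variables and patterns $\pi_1,\dots,\pi_m$, where $m\geq2$.

Let $\mathsf H$ contain all literals on these $t$ variables. Add $\lceil\log_2m\rceil$ pairs of new variables. Form distinct positive clauses $A_1,\dots,A_m$ by choosing one variable from each pair. For every $p$ assigned by $\pi_j$ and every $l\in\{p,\neg p\}$:

- if $l$ is designated under $\pi_j$, put $A_j\vee l$ into $\Gamma$;
- otherwise, add $l$ to the $j$-th clause of $\chi$, which initially is $A_j$.

Every $x\in E^t$ extends to a model of $\Gamma$. It extends to a model falsifying the $j$-th clause iff it extends $\pi_j$. Indeed, the designation of $p$ and $\neg p$ determines the value of $p$, and we can falsify $A_j$ while satisfying all other $A_{j'}$.

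An assignment avoiding all patterns therefore gives a solution. Conversely, any solution has a model with values in $E$, and its first $t$ values avoid all patterns. There are $t+O(\log m)$ variables, so a base below $|E|$ would improve avoidance. Lemma 2 completes the proof. ∎

## 7 Discussion and Future Work

We have classified the finite fragments of finite-valued logics by whether abduction with CNF observations requires exhaustive search. The hard fragments are all equivalent to CNF-SAT, so a faster algorithm for one of them would give faster algorithms for all. The dividing line differs from the classical one: 3-Horn theories are on the hard side, while 3-NAE theories are not. For paraconsistent abduction, the choice between $\circ$ and $\triangle$ changes the optimal base from $3$ to $4$, assuming that CNF-SAT is not improvable.

Three questions remain open. First, when $\kappa<d$, our matching upper bound uses compilation. Without it, we prove only some base below $d$. Can a term for every minimal prediction be found in time $\kappa^{n+o(n)}$?

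Second, we do not know whether having memory is decidable. The related characterisation of linear non-redundancy is listed as open by Brakensiek, Guruswami, and Putterman (2026).

Third, our lower bounds use long observations. Proposition 7 shows that the criterion changes when observations are terms, and a complete classification for that case is still missing.
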